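\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\bw}{\boldsymbol\omega}
\newcommand{\bmu}{\overline\mu}
\newcommand{\tP}{\widetilde P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{\textsc{Mean-field limit and infinite sensitivity of\\ noise-free random integrate-and-fire networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ leaky integrate-and-fire neurons with a hard threshold, a refractory period and synapses of finite rise time, coupled by independent Gaussian weights of variance $g^2/n$. The dynamics has neither noise nor delay. Dynamical mean-field theory predicts that a typical neuron behaves as if it were driven by a self-consistent Gaussian input. For Gaussian initial states, we prove this at every coupling strength and on every bounded time interval. The law of the whole family of spike trains is contiguous to that of $n$ independent limit neurons, and empirical averages converge at the exact rate $n^{-1/2}$.

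We also prove that individual spikes are infinitely sensitive. As $n$ goes to infinity, a random perturbation of the initial state changes a fraction of the spike trains which stays bounded below, however small the perturbation is.
\end{abstract}

\textit{Keywords}: integrate-and-fire network, dynamical mean-field theory, propagation of chaos, Kac--Rice formula, Gaussian comparison

\smallskip
\textit{Mathematical Subject Classification}: 60K35, 60G55, 60G15, 92B20

\section{Introduction}

Randomly connected integrate-and-fire neurons are a standard model of the irregular activity of the cortex \cite{AB,Brunel}. When each neuron receives $n$ inputs of size $n^{-1/2}$, the fluctuations of their sum survive as $n$ goes to infinity, so the network can act as its own source of noise. \emph{Dynamical mean-field theory}, developed for rate models in \cite{SCS}, describes this regime by a single neuron with a Gaussian input, whose covariance is computed from the spike train of that same neuron. For spiking networks the theory is widely used and has been tested by simulation \cite{HLA,DWL,vMvA}, but its derivations are formal.

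Two families of rigorous results come close. In the first one, the neurons have a hard threshold, the weights are of order $1/n$ and each neuron has its own Brownian noise \cite{DIRT}; see \cite{Gra} for random weights. In the second one, the weights are of order $n^{-1/2}$ but the units interact through a regular function of their state. It goes back to Ben Arous and Guionnet \cite{BAG}, was developed for neural networks in \cite{CT}, and is surveyed and extended in \cite{Tou}. These works use a Brownian noise in each unit, through Girsanov's theorem. Systems without noise have been treated when they are Lipschitz continuous \cite{CCM}. To our knowledge, the case of a hard threshold, weights of order $n^{-1/2}$ and no noise has remained open in continuous time, including the well-posedness of the limit.

Here is a heuristic account of the difficulty. A perturbation of size $\varepsilon$ creates or deletes a spike in the neurons which graze the threshold, and these form a fraction of order $\varepsilon$. With weights of order $n^{-1/2}$, their spikes move all the potentials by about $\sqrt\varepsilon$. Hence no path-wise Gr\"onwall argument can be expected. For a related model, with inhibitory pulses, Monteforte and Wolf \cite{MW} predicted from simulations that the infinite network is unstable to infinitesimal perturbations.

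The present article proves both the mean-field limit (Theorem \ref{thm:main}) and the infinite sensitivity (Theorem \ref{thm:sens}), for Gaussian weights and initial states and for alpha-function or double-exponential synapses. The starting point is that, once the weights are averaged out, the deterministic network is a system of point processes in mean-field interaction. The intensity of a neuron depends on its own past and on the empirical measure. Averaging over Gaussian weights comes from \cite{BAG}; here the Kac--Rice formula replaces Girsanov's theorem. As Chevallier \cite{Che} does for age-dependent Hawkes processes, we then build a self-consistent point process whose intensity keeps the dependence on its own past, and we compare the system with independent copies of it. The comparison uses relative entropy, in the spirit of \cite{BAZ,JW,Jab}.

Our intensities are not prescribed by the model. They are hazard rates of first passage times of non-Markovian Gaussian processes, and the main step is to show that they are Lipschitz continuous in the covariance. This follows from a comparison inequality (Lemma \ref{lem:comp}), which uses the sign structure behind Slepian's lemma \cite{Sle} and needs only two Cameron--Martin directions.

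Section \ref{sec:model} defines the network. The limit process is constructed in Section \ref{sec:limit}, and the two main theorems are proved in Section \ref{sec:mf}. The longer proofs and the general lemmas are placed in two appendices.

\paragraph{General notations}
\begin{itemize}
\item Positive constants $c,C$ depend only on the parameters of Section \ref{sec:par} and may change from line to line.
\item $y[a,b]$ and $y[a,s,b]$ are divided differences, with the usual convention for repeated nodes.
\item $\mathcal P(E)$ is the set of probability measures on $E$, and $H(\cdot|\cdot)$ is the relative entropy.
\end{itemize}

\section{Noise-free random integrate-and-fire networks}\label{sec:model}

\subsection{Parameters of the model}\label{sec:par}

We fix a horizon $T>0$, a refractory period $\tau>0$, synaptic rates $\alpha,\beta>0$, an external current $I\in\R$, coupling constants $\bar J\in\R$ and $g>0$, and a non-degenerate Gaussian law $\mathcal N$ on $\R^3$. No smallness is assumed.

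\begin{defn}
Let $(J_{ij})_{1\le i,j\le n}$ be independent Gaussian variables of mean $\bar J/n$ and variance $g^2/n$. Neuron $i$ has a potential $v_i$ and a synaptic current $x_i$, which satisfy
\[
\dot v_i=-v_i+I+x_i,\qquad \ddot x_i+(\alpha+\beta)\dot x_i+\alpha\beta x_i=\sum_{j=1}^nJ_{ij}\sum_{u\in\omega_j}\delta_u .
\]
The spike train $\omega_i$ is the set of times at which $v_i$ reaches $1$. After each spike, $v_i$ is held at $0$ during a time $\tau$. The initial states $(v_i,x_i,\dot x_i)(0)$ are i.i.d.\ and independent of $J$, with law $\mathcal N$ conditioned on $\{v<1\}$.
\end{defn}

Let $\Omega_t$ be the set of trains $\omega=(t_1,\dots,t_k)$, $k\ge0$, with $0<t_1<\dots<t_k\le t$ and $t_{j+1}>t_j+\tau$, and let $\Omega=\Omega_T$. Since $k\le1+T/\tau$, the network is well defined, spike after spike. The measure $d\omega$ is Lebesgue measure for each $k$, with unit mass on the empty train. It is finite. We write $\omega_{<t}=\omega\cap[0,t)$.

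The law of the \emph{raster} $\bw=(\omega_1,\dots,\omega_n)\in\Omega^n$, averaged over the weights and the initial states, is denoted by $P_n$. We set $\mu_n=\frac1n\sum_i\delta_{\omega_i}$.

\subsection{Representation via first passage times}

The function $h(s)=e^{-\alpha s}\int_0^se^{(\alpha-\beta)r}dr$, $s\in\R$, solves the homogeneous synaptic equation and has the sign of $s$. Given an initial state, let $\zeta$ be the solution of that equation with data $(x,\dot x)(0)$. Put
\[
Y^0(s)=v(0)-e^s+\int_0^se^r(I+\zeta(r))\,dr,\qquad
y_\omega(s)=\sum_{u\in\omega_{<s}}\int_u^se^rh(r-u)\,dr .
\]
The functions $v(0)+\int_0^se^r\zeta(r)dr$ form a space $\mathcal V$ of dimension $3$.

For a continuous $y$ with $y(0)<0$, define the train $\cS(y)$ as follows. The time $t_1$ is the first zero of $y$. For $j\ge2$, $t_j$ is the first $s>a_j:=t_{j-1}+\tau$ such that $y(s)-y(a_j)=e^{a_j}$. By variation of constants, the raster satisfies
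\begin{equation}\label{eq:rep}
\omega_i=\cS\Big(Y_i^0+\sum_{j=1}^nJ_{ij}\,y_{\omega_j}\Big),\qquad i=1,\dots,n .
\end{equation}
It is the only solution of \eqref{eq:rep}. Indeed, two solutions which agree on $[0,t)$ give the same functions $y_{\omega_j}$ on $[0,t]$, so they agree on $[0,t]$.

\section{Study of the limit dynamics}\label{sec:limit}

For $\nu\in\mathcal P(\Omega)$, let $U^\nu$ be the centred Gaussian element of the Sobolev space $H^2(0,T)\subset\mathcal C^1([0,T])$ with covariance $\int y_\omega(s)y_\omega(s')\,\nu(d\omega)$. Let
\[
Y^\nu=Y^0+\bar J\int y_\omega\,\nu(d\omega)+gU^\nu ,
\]
where $Y^0$ is built from an independent initial state with the \emph{unconditioned} law $\mathcal N$. Denote by $\Phi(\nu)$ the law of $\cS(Y^\nu)$ given $\{Y^\nu(0)<0\}$. The probability $Z$ of this event does not depend on $\nu$. The \emph{limit equation} is
\begin{equation}\label{eq:limit}
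\bmu=\Phi(\bmu).
\end{equation}
We first study $\Phi(\nu)$ for a frozen $\nu$, and then solve \eqref{eq:limit}.

\subsection{Study of the frozen system}

Let $L_t$ be the linear span of the functionals $y\mapsto y(s)$ and $y\mapsto y'(s)$, $s\le t$. Any $\ell\in L_t$ can be written $\ell(y)=c_0y(0)+c_1y'(0)+\int_0^t\kappa y''$, and we set $\|\ell\|=|c_0|+|c_1|+\int_0^t|\kappa|$. The mean $m_\nu$ and the covariance $\Gamma_\nu$ of $Y^\nu$ are regarded as a linear and a bilinear form on $L_t$.

The second derivative of $y_\omega$ is the bounded function $z_\omega(s)=e^s\sum_{u\in\omega_{<s}}(h+h')(s-u)$. Put
\[
d_t(\mu,\nu)=\sup_{s\le t}\Big|\int z_\omega(s)\,d(\mu-\nu)\Big|+\sup_{s,s'\le t}\Big|\int z_\omega(s)z_\omega(s')\,d(\mu-\nu)\Big| .
\]
Then, on $L_t$,
\begin{equation}\label{eq:forms}
\|m_\nu\|+\|\Gamma_\nu\|\le C,\qquad \|m_\mu-m_\nu\|+\|\Gamma_\mu-\Gamma_\nu\|\le Cd_t(\mu,\nu).
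\end{equation}

The next lemma says that the spikes themselves provide the non-degeneracy which usually comes from an external noise. Given $c_*>0$, call $\mu\in\mathcal P(\Omega)$ \emph{spread} if $\mu\ge c_*\,d\omega$ on the set of trains with exactly one spike.

\begin{lem}\label{lem:spread}
One can fix $c_*>0$ so that $\Phi(\nu)$ is spread for every $\nu$. If $\mu$ is spread, then
\begin{equation}\label{eq:ell}
\ell(\psi)^2\le C\|\psi\|_{\mathcal C^3}^2\,\Gamma_\mu(\ell,\ell)\qquad\text{for all }\ell\in L_T,\ \psi\in\mathcal C^3([0,T]).
\end{equation}
\end{lem}

The proof is in \ref{app:spread}.

We now write down the density of a spike train. Fix $\omega=(t_1,\dots,t_k)\in\Omega_t$. The threshold is met at the times $t_j$ when $\pi(y)=b$, where
\[
\pi_1(y)=y(t_1),\quad b_1=0,\qquad \pi_j(y)=y[a_j,t_j],\quad b_j=\frac{e^{a_j}}{t_j-a_j}\quad(2\le j\le k).
\]
Let $\cI$ be the set of times in $[0,t]$ at which the neuron is not refractory. It is a union of blocks at mutual distance at least $\tau$. For $s\in\cI$, define $\ell_s\in L_t$ and $\gamma(s)\ge0$ by the following table. The last column is used in \ref{app:dens}.
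\begin{equation}\label{eq:table}
\begin{array}{l|c|c|c}
\text{block}&\ell_s(y)&\gamma(s)&\psi(s)\\ \hline
{[0,t]},\ k=0&-y(s)&0&-1\\
{[0,t_1]},\ k\ge1&y[s,t_1]&0&s-t_1\\
(a_j,t_j],\ 2\le j\le k&y[a_j,s,t_j]&b_j/(s-a_j)&(s-a_j)(s-t_j)\\
(a_{k+1},t],\ k\ge1&-y[a_{k+1},s]&e^{a_{k+1}}/(s-a_{k+1})&a_{k+1}-s
\end{array}
\end{equation}
Suppose that $\pi(y)=b$. For $s\in\cI\setminus\omega$, the potential is below the threshold if and only if $\ell_s(y)+\gamma(s)>0$. For the third row, this follows from $y[s,t_j]=b_j+(s-a_j)\,y[a_j,s,t_j]$. At the spikes,
\begin{equation}\label{eq:jac}
\partial_{t_j}\big(\pi_j(y)-b_j\big)=\ell_{t_j}(y)+\gamma(t_j).
\end{equation}
When $\pi(Y^\nu)$ is non-degenerate, with density $\varphi_\nu$ (equal to $1$ if $k=0$), we set
\begin{equation}\label{eq:q}
\begin{gathered}
q_t^\nu(\omega)=Z^{-1}\varphi_\nu(b)\,\E\big[f(Y^\nu)\,\big|\,\pi(Y^\nu)=b\big],\\
f(y)=\prod_{j=1}^k\big(\ell_{t_j}(y)+\gamma(t_j)\big)\;\1\{\ell_s(y)+\gamma(s)>0\text{ for all }s\in\cI\}.
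\end{gathered}
\end{equation}
Conditional laws are always those given by Gaussian regression. Let $p^\nu(\omega)=q^\nu_{t_k}(\omega)$, with $p^\nu(\emptyset)=1$ and $p^\nu=0$ outside $\Omega$. Finally, let
\[
\Delta(\omega)=\min\{1,\ t_2-a_2,\ \dots,\ t_k-a_k\}.
\]

\begin{prop}\label{prop:dens}
There are $d_*>0$ and a weight $w(\omega)=C_*\Delta(\omega)^{-r}$, with $C_*\ge1/d_*$ and $r\ge2$, with the following property. Let $\mu$ be spread, let $\nu\in\mathcal P(\Omega)$, and assume that $d:=d_t(\mu,\nu)\le d_*$. Then, for every $\omega\in\Omega_t$:
\begin{enumerate}
\item[(i)] $\pi(Y^\nu)$ is non-degenerate and $q_t^\nu(\omega)\le C\exp(-c/\Delta(\omega)^2)$;
\item[(ii)] $q_t^\nu(\omega)=p^\nu(\omega)-\int_0^tp^\nu(t_1,\dots,t_k,s)\,ds$, and $q_t^\nu$ is the density of the train observed on $[0,t]$ under $\Phi(\nu)$;
\item[(iii)] $q_t^\mu(\omega)\ge e^{-w(\omega)}$, and if $d\,w(\omega)\le1$ then
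$\big|\log q_t^\nu(\omega)-\log q_t^\mu(\omega)\big|\le d\,w(\omega)$.
\end{enumerate}
\end{prop}

The proof is in \ref{app:dens}. These statements hold for every $\omega$, and $\nu$ may be atomic. This matters because we shall take for $\nu$ an empirical measure which has $\omega$ among its atoms.

\subsection{Limit process}

\begin{thm}\label{thm:limit}
Equation \eqref{eq:limit} has a unique solution $\bmu\in\mathcal P(\Omega)$. It is spread and has the bounded density $q_T^{\bmu}$.
\end{thm}

\begin{proof}
Let $\mu,\nu$ be spread, let $\omega$ have its last spike at time $s$, and put $d=d_s(\mu,\nu)$. We claim that $|p^\mu(\omega)-p^\nu(\omega)|\le Cd$. If $dw\le1$, then (iii) and (i) bound the difference by $2dwp^\mu\le Cd$. Otherwise (i), applied to the pairs $(\mu,\mu)$ and $(\nu,\nu)$, bounds each term by $C/w\le Cd$.

Write $\|\cdot\|_t$ for the total variation norm of the laws of trains observed on $[0,t]$. By (ii),
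\[
\|\Phi(\mu)-\Phi(\nu)\|_t\le2\int_{\Omega_t}|p^\mu-p^\nu|\,d\omega\le C\int_0^td_s(\mu,\nu)\,ds\le C\int_0^t\|\mu-\nu\|_s\,ds .
\]
Thus an iterate of $\Phi$ is a contraction of the complete metric space of spread laws. By Lemma \ref{lem:spread}, every solution of \eqref{eq:limit} lies in this space.
\end{proof}

Define the hazard rate $\lambda_t^\nu(\omega)=p^\nu(\omega_{<t},t)/q_t^\nu(\omega_{<t})$. If $d_T(\bmu,\nu)w(\omega)\le1$, the denominator is at least $e^{-1-w(\omega)}$ for every $t$, and (ii) gives
\begin{equation}\label{eq:prod}
q_T^\nu(\omega)=\prod_{t\in\omega}\lambda_t^\nu(\omega)\,\exp\Big(-\int_0^T\lambda_t^\nu(\omega)\,dt\Big).
\end{equation}
In particular, the limit neuron is the point process with intensity $\lambda_t^{\bmu}$. We refer to \cite{Bre} for intensities and likelihood ratios of point processes.

\section{Mean-field dynamics}\label{sec:mf}

\subsection{Comparison with independent neurons}

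Let $Q_n=\bmu^{\otimes n}$ and $D_t=d_t(\bmu,\mu_n)$. The process $D$ is non-decreasing, and $D_t$ depends only on the spikes strictly before $t$.

\begin{prop}\label{prop:network}
For every Borel set $A\subset\{D_T\le d_*\}$,
\[
P_n(A)\ge\int_A\prod_{i=1}^nq_T^{\mu_n}(\omega_i)\,d\bw .
\]
\end{prop}

\begin{proof}
Fix the number of spikes of each neuron. Use unconditioned initial states, at the price of a factor $Z^{-n}$. For a \emph{deterministic} raster $\bw$, the functions $Y_i=Y_i^0+\sum_jJ_{ij}y_{\omega_j}$ are independent copies of $Y^{\mu_n}$.

Consider the system formed by the equations $\pi(Y_i)=b$ of all the neurons. Its unknowns are the spike times, and there is one equation per spike. The function $(u,s)\mapsto y_{(u)}(s)$ is $\mathcal C^1$ and vanishes, together with its gradient, for $s\le u$. Hence the system is $\mathcal C^1$. Its Jacobian matrix is triangular when the spikes are listed in chronological order, and at a solution the diagonal entries are given by \eqref{eq:jac}.

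Apply Lemma \ref{lem:rice} on the open set of rasters with no spike at $T$ at which the system is non-degenerate. By Proposition \ref{prop:dens}(i), this set contains $A$ up to a Lebesgue-null set. Count the solutions $\bw\in A$ for which all the inequalities in \eqref{eq:q} hold. Such a solution satisfies \eqref{eq:rep}, so it is the raster of the network. By independence, the integrand of Lemma \ref{lem:rice} factorizes into the terms \eqref{eq:q}.
\end{proof}

\begin{thm}\label{thm:main}
There are $\theta>0$ and, for each $m\ge1$, a constant $C_m$ such that, for all $n$ and all Borel sets $A\subset\Omega^n$,
\begin{equation}\label{eq:contig}
P_n(A)\le e\,Q_n(A)^\theta+C_mn^{-m}.
\end{equation}
In particular, $(P_n)$ is contiguous to $(Q_n)$. Moreover, the law $P_n^{(k)}$ of $k\le n$ spike trains satisfies
\begin{equation}\label{eq:chaos}
\big\|P_n^{(k)}-\bmu^{\otimes k}\big\|_{TV}\le C\sqrt{k/n}.
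\end{equation}
\end{thm}

\begin{proof}
We work on $\Omega^n$ with its natural filtration $(\mathcal F_t)$.

\medskip
-1. \emph{A truncated system.} Let $\lambda_t^i=\lambda_t^{\bmu}(\omega_i)$. Let $w_t^i=w((\omega_i)_{<t},t)$ if neuron $i$ is not refractory at time $t$, and $w^i_t=0$ otherwise. Put
\[
B_t=\frac1n\sum_{i=1}^n\int_0^t(w_s^i)^2\lambda_s^i\,ds,\qquad \overline B=1+\E_{Q_n}B_T .
\]
Under $Q_n$, the $i$-th integral is the compensator of $\sum_{s\in\omega_i,s\le t}(w_s^i)^2$. This sum is at most $Cw(\omega_i)^2$, which has all its moments by Proposition \ref{prop:dens}(i). Passing to the compensator multiplies the $L^m$ norm of the terminal value by at most $m$ (Garsia's inequality \cite[Chapter VI]{DM}). So $B_T$ is an average of i.i.d.\ variables with all moments, $\overline B$ does not depend on $n$, and
\begin{equation}\label{eq:B}
Q_n(B_T\ge\overline B)=O(n^{-m})\quad\text{for every }m .
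\end{equation}

Let $\rho_t^i=\lambda_t^{\mu_n}(\omega_i)/\lambda_t^i$ if neuron $i$ is not refractory, $D_tw_t^i\le1$ and $B_t<\overline B$. Let $\rho_t^i=1$ otherwise. This process is predictable, and Proposition \ref{prop:dens}(iii) gives
\begin{equation}\label{eq:rho}
|\log\rho_t^i|\le2\min(1,D_tw_t^i)\,\1\{B_t<\overline B\}.
\end{equation}
Let $\tP$ be the law of the point processes with intensities $\rho^i_t\lambda^i_t$. They do not explode, since the number of spikes is bounded. The density of $\tP$ with respect to $Q_n$ on $\mathcal F_t$ is
\[
R_t=\prod_{i=1}^n\Big[\prod_{s\in\omega_i,\,s\le t}\rho_s^i\Big]\exp\Big(-\int_0^t(\rho_s^i-1)\lambda_s^i\,ds\Big).
\]

\medskip
-2. \emph{An entropy inequality.} Let $V_t=\sum_i\int_0^t(\rho_s^i-1)^2\lambda_s^i\,ds$. By \eqref{eq:rho},
\begin{equation}\label{eq:V}
dV_t\le CnD_t^2\,\1\{B_t<\overline B\}\,dB_t ,
\end{equation}
and in particular $V_T\le Cn$. The process $R_t^2e^{-V_t}$ is given by the formula for $R_t$ with $\rho^2$ in place of $\rho$, so it is a $Q_n$-supermartingale. Hence $\E_{\tP}[R_\sigma e^{-V_\sigma}]\le1$ for every stopping time $\sigma\le T$.

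Let $M=\tP(\cdot|A)$, where $\tP(A)>0$, and let $a=H(M|\tP)=-\log\tP(A)$. Write $H_\sigma$ for relative entropy on $\mathcal F_\sigma$. The variational inequality $\E_MF\le H(M|P)+\log\E_Pe^F$, with $P=\tP$ and $F=\log R_\sigma-V_\sigma$, gives
\begin{equation}\label{eq:H}
H_\sigma(M|Q_n)=H_\sigma(M|\tP)+\E_M\log R_\sigma\le2a+\E_MV_\sigma .
\end{equation}
The same inequality on $\mathcal F_\sigma$ with $P=Q_n$, together with Lemma \ref{lem:emp} and $D_\sigma\le D_T$, gives
\begin{equation}\label{eq:D}
n\,\E_MD_\sigma^2\le C\big(1+H_\sigma(M|Q_n)\big).
\end{equation}
Fix an integer $N$. For $0\le j\le N$, let $\sigma_j=T\wedge\inf\{t:B_t\ge j\overline B/N\}$ and $e_j=\E_MV_{\sigma_j}$. From \eqref{eq:V}, \eqref{eq:D} and \eqref{eq:H},
\[
e_0=0,\qquad e_j\le e_{j-1}+\frac CN(1+a+e_j).
\]
Choose $N\ge2C$. Then $e_N\le C'(1+a)$. Since $V_T=V_{\sigma_N}$, inequality \eqref{eq:H} yields a constant $\theta>0$ such that
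\[
H(M|Q_n)\le(1+a)/\theta .
\]
The left-hand side is at least $-\log Q_n(A)$, because $M(A)=1$. Taking also $A=\Omega^n$, we obtain
\begin{equation}\label{eq:tilde}
\tP(A)\le e\,Q_n(A)^\theta,\qquad H(\tP|Q_n)\le1/\theta .
\end{equation}

\medskip
-3. \emph{Removing the truncation.} Consider the event
\[
\mathcal G=\big\{D_T\le n^{-1/4},\ B_T<\overline B,\ \min_i\Delta(\omega_i)\ge1/\log n\big\}.
\]
By Lemma \ref{lem:emp}, \eqref{eq:B} and Proposition \ref{prop:dens}(i), $Q_n(\mathcal G^c)=O(n^{-m})$ for every $m$. By \eqref{eq:tilde}, the same is true for $\tP(\mathcal G^c)$.

Let $n$ be large and $\bw\in\mathcal G$. Then $D_Tw(\omega_i)\le1$ for all $i$, so \eqref{eq:prod} applies to each factor in Proposition \ref{prop:network}. The density of $\tP$ is the same product, with $\rho^i_t\lambda^i_t$ in place of $\lambda_t^{\mu_n}(\omega_i)$. These two intensities agree at the spikes of neuron $i$, and at all other times unless $D_tw_t^i>1$. At such a time $\Delta((\omega_i)_{<t},t)\le Cn^{-1/(4r)}$, so that
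\[
\lambda_t^{\mu_n}(\omega_i)\le C\exp\big(-cn^{1/(2r)}+C\log^rn\big).
\]
Therefore $P_n\ge(1-O(n^{-m}))\tP$ on $\mathcal G$, and $\|P_n-\tP\|_{TV}=O(n^{-m})$ for every $m$. With \eqref{eq:tilde}, this proves \eqref{eq:contig}.

Finally, $\tP$ is exchangeable. Superadditivity of the entropy with respect to a product measure gives $H(\tP^{(k)}|\bmu^{\otimes k})\le1/(\theta\lfloor n/k\rfloor)$, and \eqref{eq:chaos} follows from Pinsker's inequality.
\end{proof}

\subsection{Mean-field approximations}

\begin{cor}\label{cor:lln}
Let $F:\Omega\to[-1,1]$ be measurable and let $E_n=\int F\,d(\mu_n-\bmu)$. For all $x>0$,
\[
P_n\big(\sqrt n|E_n|\ge x\big)\le Ce^{-cx^2}+C_mn^{-m}.
\]
However the networks of different sizes are realized on one probability space, $E_n\to0$ almost surely. If $F$ is not $\bmu$-a.s.\ constant, then $\liminf_n\sqrt n\,\E|E_n|>0$.
\end{cor}

\begin{proof}
The first bound follows from \eqref{eq:contig} and Hoeffding's inequality, and the Borel--Cantelli lemma gives the convergence. By \eqref{eq:contig} and the central limit theorem under $Q_n$, $\limsup_nP_n(\sqrt n|E_n|\le x)$ tends to $0$ with $x$.
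\end{proof}

Thus firing rates, spike counts and interspike interval statistics converge for almost every realization of the weights and the initial states.

\subsection{Sensitivity to the initial state}

Let $\varepsilon\in(0,1]$ and run two copies of the network with the same weights. The two initial states of a neuron are jointly Gaussian, with marginals $\mathcal N$ and cross-covariance $(1-\varepsilon)\Cov(\mathcal N)$, conditioned on both potentials being below $1$. These pairs are i.i.d.\ and independent of $J$. The two states of a neuron are then at distance of order $\sqrt\varepsilon$.

\begin{thm}\label{thm:sens}
Consider the fraction of the neurons which fire during $[0,T]$ in the first copy and stay silent in the second one. As $n\to\infty$, it converges almost surely to a constant $m_\varepsilon$. For every $T>0$,
\[
\inf_{0<\varepsilon\le1}m_\varepsilon>0 .
\]
\end{thm}

\begin{proof}
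-1. \emph{The limit of the pair.} We check in \ref{app:two} that Theorem \ref{thm:limit} and Corollary \ref{cor:lln} hold for the pairs $(\omega^1,\omega^2)$ of trains of a neuron. The limit law $\bmu_2$ is that of $(\cS(Y^1),\cS(Y^2))$ given $\{Y^1(0)<0,\,Y^2(0)<0\}$. Here $(Y^1,Y^2)$ is defined as $Y^\nu$, with $\nu=\bmu_2$ and $y_\omega=(y_{\omega^1},y_{\omega^2})$. Put
\[
m(t)=\bmu_2\big(\omega^1\cap[0,t]\ne\emptyset,\ \omega^2=\emptyset\big),\qquad X=Y^1-Y^2,\qquad \varsigma(s)^2=\Var X(s).
\]
Then $m_\varepsilon=m(T)$. By uniqueness, $\bmu_2$ is symmetric in the two copies, so $X$ is centred. Below, the constants do not depend on $\varepsilon$.

\medskip
-2. \emph{Extra spikes separate the potentials.} The initial states ensure that $\varsigma(s)>0$. If $\omega$ has a spike in $[0,t]$ and $s\ge t$, then $y_\omega(s)\ge c(s-t)^2$. Since $\varsigma(s)^2\ge g^2\int(y_{\omega^1}(s)-y_{\omega^2}(s))^2d\bmu_2$, we get
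\begin{equation}\label{eq:s1}
\varsigma(s)\ge c(s-t)^2\sqrt{m(t)},\qquad t\le s\le T .
\end{equation}

\medskip
-3. \emph{Separated potentials create extra spikes.} Let $S^0\in\mathcal V$ be the centred part of the half-sum of the two functions $Y^0$, and let $W=Y^2-S^0$. Then $S^0$ is independent of $(W,X)$. With $\tilde h(r)=e^{\alpha r}h(r)$, write
\[
S^0(s)=\xi_0+\int_0^se^{(1-\alpha)r}\big(\xi_1-\xi_2\tilde h(r)\big)\,dr .
\]
The half-sum of the initial states has covariance $(1-\varepsilon/2)\Cov(\mathcal N)$. So the density of $(\xi_0,\xi_1,\xi_2)$ is bounded below on bounded sets, uniformly in $\varepsilon$.

For any $\nu\in\mathcal P(\Omega)$, we have $\int(z_\omega(s)-z_\omega(s'))^2d\nu\le C|\Lambda(s)-\Lambda(s')|$, where $\Lambda(s)=s+\int\#\omega_{<s}\,d\nu$ is increasing and bounded. The Sudakov--Fernique comparison with a Brownian motion run at time $\Lambda$ gives $\E\|(U^\nu)''\|_\infty\le C$. Hence, for some constant $R$, the event
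\[
\mathcal A=\{\|X\|_\infty+\|W\|_\infty+\|W'\|_\infty+\|W''\|_\infty\le R\}
\]
has probability at least $0.9$.

Fix $(W,X)$ in $\mathcal A$ and $\xi_2\in[M,M+1]$, where $M$ is a large constant. Then
\[
(Y^2)'(r)=e^{(1-\alpha)r}\big(\xi_1-\Theta(r)\big),\qquad \Theta(r)=\xi_2\tilde h(r)-e^{(\alpha-1)r}W'(r).
\]
Since $\tilde h'\ge c$, the function $\Theta$ is Lipschitz with $\Theta'\ge cM\ge1$. Take $\xi_1=\Theta(s)$ with $s\in[T/2,t]$. Then $Y^2$ attains its maximum over $[0,T]$ at $s$, and $Y^2(0)\le Y^2(s)-R$ if $M$ is large enough. Next take $\xi_0$ such that $-X(s)\le Y^2(s)<0$. These values form an interval of length $X(s)_+$, contained in a fixed bounded set.

With these choices, $Y^2<0$ on $[0,T]$, while $Y^1(0)<0\le Y^1(s)$. So the first copy fires by time $t$ and the second one is silent. Integrating over $(\xi_0,\xi_1,\xi_2)$,
\begin{equation}\label{eq:s2}
m(t)\ge c\int_{T/2}^t\E\big[X(s)_+\1_{\mathcal A}\big]\,ds\ge c\int_{T/2}^t\varsigma(s)\,ds ,
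\end{equation}
where we used $\mathbb P(X(s)\ge\varsigma(s)/2)\ge0.3$.

\medskip
-4. \emph{Iteration.} By \eqref{eq:s2}, $m(3T/4)>0$. By \eqref{eq:s1} and \eqref{eq:s2}, $m(t')\ge c(t'-t)^3\sqrt{m(t)}$ for $T/2\le t<t'\le T$. With $u_j=\frac{3T}4+2^{-j}\frac T4$, this gives $\log m(u_j)\ge-C(j+1)+\frac12\log m(u_{j+1})$. Since $m$ is non-decreasing,
\[
\log m(T)\ge-C\sum_{j<l}(j+1)2^{-j}+2^{-l}\log m(3T/4)\qquad\text{for every }l .
\]
Letting $l\to\infty$ gives $m(T)\ge e^{-4C}$.
\end{proof}

\section{Conclusion}

Dynamical mean-field theory is exact for the networks studied here, although they contain no noise. Any property of the raster which holds with high probability for independent limit neurons also holds for the network. In the same limit, the initial state known to any fixed precision does not determine which neurons fire.

The proof uses Gaussian weights and initial states for the Kac--Rice formula and the comparison inequality. It uses the finite rise time of the synapses to bound $y_\omega''$. Sparse or discrete weights, synapses with instantaneous rise, and the long-time behaviour of \eqref{eq:limit} are not covered.

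\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:spread}}\label{app:spread}

Write $(Y^\nu)'(s)=e^s(\zeta(s)+u(s))$. The process $u$ is independent of $(v(0),\zeta)$. Since $\E\|U^\nu\|_{H^2}^2\le C$, there is $R$, independent of $\nu$, such that $\|u\|_\infty\le R$ with probability at least $1/2$. We work on this event.

For $t_1\in(0,T]$, let $\zeta_{t_1}=-Mh(\cdot-t_1-\tau/2)$, where $M$ is a large constant. If $\|\zeta-\zeta_{t_1}\|_\infty\le1$, then $(Y^\nu)'\ge1$ on $[0,t_1]$ and $(Y^\nu)'\le0$ on $[t_1+\tau,T]$. In that case the choice $v(0)=1-\int_0^{t_1}(Y^\nu)'$ gives $Y^\nu(0)<0$ and $\cS(Y^\nu)=(t_1)$. For fixed $(u,\zeta)$, this map $t_1\mapsto v(0)$ is injective on the admissible times, where its derivative is at least $1$ in absolute value. The initial states involved lie in a fixed bounded set, on which the density of $\mathcal N$ is bounded below. Changing variables and integrating over $\zeta$ and $u$ proves the first claim.

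For the second one, let $x=e^{-s}\psi'$ and $\eta=x''+(\alpha+\beta)x'+\alpha\beta x$. By Duhamel's formula, $\psi=\psi_0+\int_0^T\eta(r)\,y_{(r)}\,dr$, where $\psi_0\in\mathcal V$ and $\|\psi_0\|_\infty+\|\eta\|_\infty\le C\|\psi\|_{\mathcal C^3}$. Since $\mathcal N$ is non-degenerate, $\ell(\psi_0)^2\le C\|\psi_0\|_\infty^2\Var\ell(Y^0)$. Since $\mu$ is spread,
\[
\Gamma_\mu(\ell,\ell)\ge\Var\ell(Y^0)+g^2c_*\int_0^T\ell(y_{(r)})^2\,dr .
\]
The Cauchy--Schwarz inequality gives \eqref{eq:ell}.\qed

\subsection{Proof of Proposition \ref{prop:dens}}\label{app:dens}

Write $\Delta=\Delta(\omega)$. The blocks of $\cI$ are $\tau$-separated. So each block has a cut-off function, equal to $1$ near it and to $0$ near the other blocks, with $\mathcal C^3$ norm at most $C$.

\medskip
-$(i)$ We have $\|\pi_j\|\le C$. The constant function $1$ and the functions $s\mapsto s$, cut off to the blocks $2,\dots,k$, form a family dual to $(\pi_1,\dots,\pi_k)$. By \eqref{eq:ell}, the covariance matrix of $\pi(Y^\mu)$ is therefore at least $c\,\mathrm{Id}$.

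Let $\nu_\theta=(1-\theta)\mu+\theta\nu$ for $\theta\in[0,1]$. The forms $m_\theta=m_{\nu_\theta}$ and $\Gamma_\theta=\Gamma_{\nu_\theta}$ are affine in $\theta$. By \eqref{eq:forms}, if $d_*$ is small, the matrix $\Sigma_\theta=\Gamma_\theta(\pi,\pi)$ satisfies $c\,\mathrm{Id}\le\Sigma_\theta\le C\,\mathrm{Id}$. Given $\pi=b$, the mean and the covariance are
\[
\hat m_\theta=m_\theta+\Gamma_\theta(\cdot,\pi)\Sigma_\theta^{-1}(b-m_\theta(\pi)),\qquad
\hat\Gamma_\theta=\Gamma_\theta-\Gamma_\theta(\cdot,\pi)\Sigma_\theta^{-1}\Gamma_\theta(\pi,\cdot).
\]
Since $\Delta^{-1}-1\le|b|\le C\Delta^{-1}$, we obtain
\begin{gather}
\|\hat m_\theta\|+\|\hat\Gamma_\theta\|\le C/\Delta,\qquad \|\partial_\theta\hat m_\theta\|+\|\partial_\theta\hat\Gamma_\theta\|\le Cd/\Delta,\label{eq:cond}\\
e^{-C/\Delta^2}\le\varphi_{\nu_\theta}(b)\le Ce^{-c/\Delta^2},\qquad|\partial_\theta\log\varphi_{\nu_\theta}(b)|\le Cd/\Delta^2.\label{eq:phi}
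\end{gather}
Moreover $\|\ell_s\|\le C$ and $\gamma(t_j)\le C/\Delta^2$. So the conditional expectation in \eqref{eq:q} is at most $C\Delta^{-2k}$, and (i) follows.

\medskip
-$(ii)$ The identity is trivial if $k\ge1$ and $t\le a_{k+1}$. Otherwise, with the convention $a_1=t_0=0$, let $f_0$ be the function $f$ attached to $\omega$ and to the final time $t_k$. Then $p^\nu(\omega)-q_t^\nu(\omega)$ equals
\[
Z^{-1}\varphi_\nu(b)\,\E\big[f_0(Y^\nu)\,\1\{\text{the threshold is reached in }(a_{k+1},t]\}\,\big|\,\pi(Y^\nu)=b\big].
\]
For $s\in(a_{k+1},t]$, let $\pi_{k+1}=b_{k+1}$ be the last equation of the train $(\omega,s)$. By (i), $\pi_{k+1}(Y^\nu)$ is non-degenerate under the conditional law. In particular, a first passage exactly at time $t$ has probability zero. Apply Lemma \ref{lem:rice} to the conditioned process and to this equation, with unknown $s\in(a_{k+1},t)$, and count only the first solution, with weight $f_0$. By \eqref{eq:jac}, the display above equals $\int p^\nu(\omega,s)\,ds$.

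Integrating the identity and summing over $k$ gives $\int_{\Omega_t}q_t^\nu\,d\omega=1$. Now apply Lemma \ref{lem:rice} to the system $\pi(Y^\nu)=b$, whose Jacobian matrix is triangular. It shows that the law of the train on $[0,t]$ dominates $q_t^\nu\,d\omega$. Two ordered probability measures are equal.

\medskip
-$(iii)$ We apply Lemma \ref{lem:comp} on $L_t$ to the conditioned processes. Second divided differences are bounded by $\frac12\|y''\|_\infty$, and
\[
y[a,s]-y[a,s']=(s-s')\,y[a,s,s'],\qquad
y[a,s,a']-y[a,s',a']=(s-s')\frac{y[s,s',a']-y[a,s,s']}{a'-a}.
\]
Hence $\|\ell_s-\ell_{s'}\|\le C\Delta^{-1}|s-s'|$ within a block. The same holds between two blocks, because there $|s-s'|\ge\tau$.

Using the cut-off functions, glue the polynomials in the last column of \eqref{eq:table} into a function $\psi$, and let $\phi(s)=s\psi(s)$. Both have $\mathcal C^3$ norm at most $C$, and
\[
\pi(\psi)=\pi(\phi)=0,\qquad \ell_s(\psi)=1,\qquad\ell_s(\phi)=s\qquad(s\in\cI).
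\]
Since $\hat\Gamma_0(\ell,\ell)=\min_{x\in\R^k}\Gamma_\mu(\ell+x\cdot\pi,\ell+x\cdot\pi)$, inequality \eqref{eq:ell} gives $\ell(\psi)^2+\ell(\phi)^2\le C\hat\Gamma_0(\ell,\ell)$.

In view of \eqref{eq:cond}, the assumptions of Lemma \ref{lem:comp} hold with $K=C\Delta^{-2}$ and $\delta=Kd$, as soon as $dK^{r_0+1}\le1$. Its conclusion and \eqref{eq:phi} give (iii), with $r=2r_0+2$ and $C_*$ large. The lower bound on $q^\mu_t$ is the case $\nu=\mu$.\qed

\subsection{Extension to two copies}\label{app:two}

Here the constants may depend on $\varepsilon$. Replace $\Omega$ by $\Omega^2$, $y_\omega$ by $(y_{\omega^1},y_{\omega^2})$ and $L_t$ by $L_t\oplus L_t$. The pair of initial states is a non-degenerate Gaussian vector of $\R^6$, and $Z$ is the probability that both potentials are below $1$. The suprema in $d_t$ also run over the copies, cross products included. For a frozen raster, the $n$ pairs of inputs are again independent copies of $Y^{\mu_n}$. The following points need a change.

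\emph{Lemma \ref{lem:spread}.} A law is spread if it dominates $c_*\,d\omega$ on the pairs with one spike in total. In \ref{app:spread}, treat the spiking copy as before. Keep the other one silent by asking that $v(0)\in[0,1)$ and $\|\zeta+Me^{-\alpha\,\cdot}\|_\infty\le1$. Duhamel's formula in each component then gives \eqref{eq:ell}.

\emph{Proposition \ref{prop:dens}.} Take the equations and the inequalities of both trains, and let $\Delta$ be the smaller of their two values. Index the constraints of the second copy by $s+T+1$, and use $\psi=(\psi^1,\psi^2)$ and $\phi(s)=(s\psi^1(s),(s+T+1)\psi^2(s))$. Then the proofs of (i) and (iii) are unchanged.

Let $p^\nu(\omega)=q^\nu_{t^*}(\omega)$, where $t^*$ is the last spike of the pair. In (ii), the integral runs over $s\in(t^*,t)$ and is summed over the copy which fires at $s$. A simultaneous first passage of the two copies has probability zero by Lemma \ref{lem:rice}, since the equations remain non-degenerate when both copies fire at $s$.

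\emph{Theorem \ref{thm:main}.} Each neuron has one intensity per copy. The products and sums in \eqref{eq:prod}, $B$, $R$ and $V$ run over both.

With these changes, the proofs of Theorem \ref{thm:limit}, Proposition \ref{prop:network}, Theorem \ref{thm:main}, Corollary \ref{cor:lln} and Lemma \ref{lem:emp} apply as written.

\section{Lemmas}

\subsection{A Gaussian comparison inequality}

Let $L$ be a normed space and $K\ge2$. For $\theta\in[0,1]$, let $(X^\theta(\ell))_{\ell\in L}$ be a Gaussian process which is linear in $\ell$, with mean $m_\theta$ and covariance $\Gamma_\theta$ of class $\mathcal C^1$ in $\theta$. Let $\cI\subset[0,K]$, and let $(\ell_s)_{s\in\cI}$ be elements of $L$ such that $X^\theta_s=X^\theta(\ell_s)$ is a.s.\ continuous in $s$. Let $\gamma:\cI\to\R_+$ be continuous, and let $s_1,\dots,s_k\in\cI$ be distinct, with $k\le K$ and $\gamma(s_j)\le K$. Put
\[
F(\theta)=\E\Big[\prod_{j=1}^k\big(X^\theta_{s_j}+\gamma(s_j)\big)\,\1\{X_s^\theta+\gamma(s)>0\text{ for all }s\in\cI\}\Big].
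\]

\begin{lem}\label{lem:comp}
Assume that:
\begin{itemize}
\item $\|m_\theta\|,\|\Gamma_\theta\|\le K$ and $\|\partial_\theta m_\theta\|,\|\partial_\theta\Gamma_\theta\|\le\delta$;
\item $\|\ell_s\|\le K$ and $\|\ell_s-\ell_{s'}\|\le K|s-s'|$;
\item there are linear forms $\psi,\phi$ on $L$ such that $\psi(\ell_s)=1$, $\phi(\ell_s)=s$, and $\psi(\ell)^2,\phi(\ell)^2\le K\Gamma_0(\ell,\ell)$ for all $\ell$.
\end{itemize}
There is an absolute constant $r_0$ such that, if $\delta\le K^{-r_0}$, then
\[
F(0)\ge\exp(-K^{r_0})\qquad\text{and}\qquad|\log F(1)-\log F(0)|\le K^{r_0}\delta .
\]
\end{lem}

\begin{proof}
We write $K^{O(1)}$ for powers of $K$ with absolute exponents. Fix $\theta$ and write $X=X^\theta$.

\medskip
-1. \emph{Two Cameron--Martin directions.} We have $|\psi(\ell)|\le\sqrt{K\Gamma_\theta(\ell,\ell)}+\sqrt{K\delta}\,\|\ell\|$, and the same for $\phi$. A linear form bounded by a sum of two seminorms is a sum of two forms, each bounded by one of them; this is the Hahn--Banach theorem applied to the diagonal of $L\times L$. By the Riesz theorem, there are thus centred variables $\xi,\eta$, jointly Gaussian with $X$ and of variance at most $K$, such that
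\[
\tilde\psi=\Cov(X(\cdot),\xi)\quad\text{and}\quad\tilde\phi=\Cov(X(\cdot),\eta)\quad\text{satisfy}\quad
\|\tilde\psi-\psi\|,\ \|\tilde\phi-\phi\|\le\sqrt{K\delta}.
\]
Put $u_s=\tilde\psi(\ell_s)$, $e_s=\ell_s/u_s$ and $\chi_s=\tilde\phi(e_s)$. The functions $u_s-1$ and $\chi_s-s$ have supremum norm and Lipschitz constant at most $K^{O(1)}\sqrt\delta$. So, if $r_0$ is large,
\begin{equation}\label{eq:chi}
\tfrac12\le u_s\le2,\qquad \|e_s\|,|\chi_s|\le2K,\qquad\|e_s-e_{s'}\|\le K^{O(1)}|\chi_s-\chi_{s'}| .
\end{equation}

\medskip
-2. \emph{Lower bound.} The increments of $X_s$ have standard deviation at most $K^{3/2}|s-s'|$. The Sudakov--Fernique inequality gives $\E\sup_s|X_s|\le K^{O(1)}$. Hence $\inf_sX_s\ge-M$ with probability at least $1/2$, for some $M=K^{O(1)}$. A shift of Cameron--Martin norm $\varrho$ turns an event of probability $p$ into one of probability at least $p^2e^{-\varrho^2}$. Shifting by $2(M+1)u$, we get
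\begin{equation}\label{eq:low}
\mathbb P\big(\inf_sX_s\ge1\big)\ge\exp(-K^{O(1)}).
\end{equation}
Since $\gamma\ge0$, this proves the first claim.

\medskip
-3. \emph{Interpolation.} Take a finite subset of $\cI$ containing the $s_j$; the indices $s,s'$ now run over it. Let $f=\prod_sf_s(X_s+\gamma(s))$, where each $f_s$ is smooth and non-decreasing, with bounded first and second derivatives. We ask that $x_+\le f_s(x)\le1+x_+$ if $s$ is one of the $s_j$, and that $\1_{x\ge0}\le f_s(x)\le1$ otherwise. Put
\[
G_s=u_s\E[\partial_sf],\qquad A_{ss'}=u_su_{s'}\E[\partial_s\partial_{s'}f],\qquad A_s=\sum_{s'}A_{ss'} .
\]
Then $G_s\ge0$, and $A_{ss'}\ge0$ for $s\ne s'$. The Gaussian interpolation formula reads
\begin{equation}\label{eq:interp}
\partial_\theta\E f=\sum_s\partial_\theta m_\theta(e_s)\,G_s+\frac12\sum_{s,s'}\partial_\theta\Gamma_\theta(e_s,e_{s'})\,A_{ss'},
\end{equation}
where the derivatives act on the forms only. Gaussian integration by parts gives $\sum_sG_s=\E[\xi f]$ and $A_s=u_s\E[\xi\,\partial_sf]$. It also gives
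\begin{equation}\label{eq:rows}
\sum_s|A_s|\le\sum_su_s\E[(1+\xi^2)\partial_sf]=\E[(\xi+\xi^3)f]-2\Var(\xi)\E[\xi f]\le\E[(\xi+\xi^3)f].
\end{equation}
For any symmetric bilinear form $\mathsf B$,
\begin{equation}\label{eq:bil}
\sum_{s,s'}\mathsf B(e_s,e_{s'})A_{ss'}=\sum_s\mathsf B(e_s,e_s)A_s-\frac12\sum_{s\ne s'}\mathsf B(e_s-e_{s'},e_s-e_{s'})A_{ss'} .
\end{equation}
First take $\mathsf B=\tilde\phi\otimes\tilde\phi$. The left-hand side is then $\E[(\eta^2-\Var\eta)f]\ge-K\E f$. Therefore
\begin{equation}\label{eq:off}
\frac12\sum_{s\ne s'}(\chi_s-\chi_{s'})^2A_{ss'}\le4K^2\sum_s|A_s|+K\E f .
\end{equation}
Now take $\mathsf B=\partial_\theta\Gamma_\theta$. The off-diagonal terms $A_{ss'}$ are non-negative, so by \eqref{eq:chi} the last sum in \eqref{eq:bil} is bounded by $K^{O(1)}\delta$ times the left-hand side of \eqref{eq:off}. With \eqref{eq:interp} and \eqref{eq:rows}, this yields
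\[
|\partial_\theta\E f|\le K^{O(1)}\delta\;\E\big[(1+|\xi|^3)f\big].
\]
By \eqref{eq:low}, $\E f\ge\exp(-K^{O(1)})$, while H\"older's inequality gives $\E f^2\le\exp(K^{O(1)})$. For any $M'>0$,
\[
\E[|\xi|^3f]\le M'^3\,\E f+(\E f^2)^{1/2}\big(\E[\xi^6\1_{|\xi|>M'}]\big)^{1/2}.
\]
Since $\Var\xi\le K$, the last term is at most $\E f$ for some $M'=K^{O(1)}$. We conclude that $|\partial_\theta\log\E f|\le K^{O(1)}\delta$, uniformly in $\theta$, in the finite set and in the functions $f_s$.

\medskip
-4. \emph{Passage to the limit.} Integrate in $\theta$. Let the $f_s$ tend to $x_+$ or to $\1_{x\ge0}$, and then let the finite set increase to a dense subset of $\cI$. By dominated convergence, we get the second claim with $\ge$ instead of $>$ in the definition of $F$. This makes no difference. Indeed $X_s=X_s^\perp+u_s\xi/\Var\xi$, with $X^\perp$ independent of $\xi$ and $u_s>0$. Given $X^\perp$, at most one value of $\xi$ makes all the inequalities hold with equality in one of them.
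\end{proof}

\subsection{Point processes}

The first lemma is a form of the Kac--Rice formula \cite{AW}. Since we need it for Borel weights, we include the classical argument.

\begin{lem}\label{lem:rice}
Let $Y$ be a Gaussian element of a separable Hilbert space $\mathcal H$, and let $O\subset\R^l$ be open. For $\omega\in O$, let $\Pi_\omega:\mathcal H\to\R^l$ be linear and continuous, and let $b_\omega\in\R^l$. Assume that $b_\omega$ and $\Pi_\omega y$ are $\mathcal C^1$ in $\omega$ for each $y$, and that $\Pi_\omega Y$ is non-degenerate, with density $\varphi_\omega$. Then, for every Borel function $u\ge0$,
\[
\E\sum_{\omega:\,\Pi_\omega Y=b_\omega}u(\omega,Y)=\int_O\varphi_\omega(b_\omega)\,\E\Big[u(\omega,Y)\,\big|\det\partial_\omega(\Pi_\omega Y-b_\omega)\big|\ \Big|\ \Pi_\omega Y=b_\omega\Big]d\omega .
\]
\end{lem}

\begin{proof}
By countable additivity, we may assume that $u$ vanishes unless $\omega$ is close to a given $\omega_0$. Write $Y=\mathsf E\xi+Y^\perp$, where $\xi=\Pi_{\omega_0}Y$, $\mathsf E$ is linear and $Y^\perp$ is independent of $\xi$. Near $\omega_0$, the matrix $\Pi_\omega\mathsf E$ is invertible. The equation then reads
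\[
\xi=\Xi(\omega):=(\Pi_\omega\mathsf E)^{-1}(b_\omega-\Pi_\omega Y^\perp).
\]
Apply the area formula to $\Xi$, given $Y^\perp$. The left-hand side becomes
\[
\int_O\E\big[u(\omega,\mathsf E\,\Xi(\omega)+Y^\perp)\,\varphi_{\omega_0}(\Xi(\omega))\,|\det\Xi'(\omega)|\big]\,d\omega .
\]
At a solution, $|\det\Xi'|=|\det\partial_\omega(\Pi_\omega Y-b_\omega)|/|\det\Pi_\omega\mathsf E|$. It remains to note that, for fixed $\omega$ and bounded continuous $\tilde u$,
\[
|\det\Pi_\omega\mathsf E|^{-1}\,\E\big[\tilde u(\mathsf E\,\Xi+Y^\perp)\varphi_{\omega_0}(\Xi)\big]=\varphi_\omega(b_\omega)\,\E[\tilde u(Y)\,|\,\Pi_\omega Y=b_\omega].
\]
This holds for almost every value of $b_\omega$ by a linear change of variables, and for every value by continuity. It is an identity between finite measures, so it extends to Borel functions.
\end{proof}

\begin{lem}\label{lem:emp}
There is $c>0$ such that $\E_{Q_n}\exp(cnD_T^2)\le2$ for all $n$.
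\end{lem}

\begin{proof}
The function $s\mapsto z_\omega(s)-e^s\#\omega_{<s}$ is Lipschitz, uniformly in $\omega$. On an interval of length $\eta^2\le1$, the oscillation of $z_\omega$ is thus at most $C\eta^2+C\1\{\omega\text{ meets the interval}\}$. This bound has $L^2(\bmu)$ norm at most $C\eta$, because $\bmu$ has a bounded density. So the uniformly bounded class of functions $\omega\mapsto z_\omega(s)$ and $\omega\mapsto z_\omega(s)z_\omega(s')$ is covered by $C\eta^{-4}$ brackets of $L^2(\bmu)$ size $\eta$.

The maximal inequality \cite[Theorem 2.14.2]{vVW} bounds the expected supremum of the empirical process by a constant times the bracketing integral, here $\int_0^1\sqrt{1+\log(C\eta^{-4})}\,d\eta$. Hence $\E_{Q_n}D_T\le Cn^{-1/2}$. Changing one train changes $D_T$ by at most $C/n$, and the bounded differences inequality concludes the proof.
\end{proof}

\end{document}
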